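\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{$\dashv$}
\renewcommand{\phi}{\varphi}

\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\iSL}{\mathsf{iSL}}
\newcommand{\iGL}{\mathsf{iGL}}
\newcommand{\iX}{\mathsf{iX}}
\newcommand{\GSL}{\mathsf{G3iSL}}
\newcommand{\GGL}{\mathsf{G3iGL}}
\newcommand{\GX}{\mathsf{G3iX}}
\newcommand{\FX}{\mathsf{G^{*}iX}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{Optimal Cut-Elimination and Uniform Interpolation\\ for Intuitionistic L\"ob Logics}
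\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper determines the cost of cut-elimination for intuitionistic strong L\"ob logic $\iSL$ and intuitionistic G\"odel--L\"ob logic $\iGL$. A provable sequent of length $n$ has a cut-free derivation of size $2^{O(n\log n)}$ and height $O(n^2)$ in the calculus $\GSL$ of van der Giessen and Iemhoff. For $\GGL$ the bounds are $2^{O(n^2\log n)}$ and $O(n^3)$. All four bounds are optimal. It is also shown that both logics have uniform Lyndon interpolation, with interpolants of dag-size $2^{O(n)}$, which is optimal already for Craig interpolants. For $\iGL$ this answers a question of Visser and Litak on the existence of uniform interpolants. The upper bound on interpolants transfers to intuitionistic propositional logic and to classical $\GL$.
\end{abstract}

\section{Introduction}

Intuitionistic modal logics with a L\"ob principle are studied for several reasons. They describe provability in constructive arithmetic, they underlie type theories for guarded recursion, and they are a demanding test for proof-theoretic methods, since both the left implication rule and the modal rule can send proof search into a loop. The first questions about such a logic are whether cuts can be eliminated, whether proof search terminates, and whether interpolants exist. The next question is how large the resulting proofs and interpolants have to be. That question is the subject of this paper.

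We consider two extensions of $\mathsf{iK}$, which is intuitionistic propositional logic $\IPC$ with the axiom $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$ and the necessitation rule. The logic $\iGL$ adds the first of the following principles, and $\iSL$ adds both:
\[
 \mathrm{(GL)}\quad \Box(\Box\phi\to\phi)\to\Box\phi
 \qquad\qquad
 \mathrm{(CP)}\quad \phi\to\Box\phi .
\]
Equivalently, $\iSL$ is $\mathsf{iK}$ with the strong L\"ob principle $(\Box\phi\to\phi)\to\phi$. It is the provability logic of an extension of Heyting Arithmetic \citep{VZ19}.

\citet{GI20} proved cut-elimination for their calculus $\GSL$ by the method of \citet{Val83}, gave an equivalent calculus with a terminating search strategy, and derived Craig interpolation. The corresponding results for $\iGL$ are in \citep{GI21}. For $\iSL$ these results have been strengthened several times. \citet{SGGI23} found a calculus in which every proof search terminates, and \citet{FF24} found a terminating calculus with the subformula property. Uniform interpolation was proved syntactically by \citet{FGGS24} and semantically by \citet{VL24}, who left open the case of intuitionistic provability logics without (CP). To our knowledge, the optimal size of cut-free derivations and of interpolants has not been determined for either logic.

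Our results are the following worst-case bounds, for inputs of length $n$. The dag-size of a formula is the number of its distinct subformulas.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
 & $\iSL$ & $\iGL$\\ \hline
size of cut-free derivations & $2^{\Theta(n\log n)}$ & $2^{\Theta(n^2\log n)}$\\
height of cut-free derivations & $\Theta(n^2)$ & $\Theta(n^3)$\\
dag-size of uniform Lyndon interpolants & $2^{\Theta(n)}$ & $2^{\Theta(n)}$
\end{tabular}
\end{center}

The first two rows concern $\GSL$ and $\GGL$ themselves (Section~\ref{seccut}). The upper bounds come from auxiliary calculi in which every proof search has linear depth for $\iSL$ and quadratic depth for $\iGL$ (Section~\ref{secterm}). The lower bounds are attained by sequents that have derivations of quadratic size with cuts. Our proof of cut-elimination is semantic but effective: the cut-free derivation is computed from the endsequent alone.

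Bounds for cut-elimination in $\IPC$, and a calculus of linear depth that uses fresh atoms, are due to \citet{Hud92,Hud93}. Our calculi instead control proof search by the evaluation relation of \citet{FFF13} and \citet{FF24}. We regard the quadratic upper bound on height for $\iSL$ as implicit in their work; on its own it gives size $2^{O(n^2)}$. To obtain the optimal size we merge consecutive right rules into one step, as in focusing \citep{And92}. Countermodels are glued together as in \citep{Sve06,GI20}.

The third row is proved in Section~\ref{secint}. Uniform Lyndon interpolation, introduced by \citet{Kur20}, is uniform interpolation that also respects the polarity of atoms. Kurahashi proved it for classical $\GL$, and \citet{SS26} treat a further classical provability logic. We know of no earlier proof of it for $\iSL$, and of no published proof of uniform interpolation for $\iGL$, although cyclic proofs \citep{Sie23} offer another possible route. Our bound transfers to $\IPC$ and to $\GL$. For $\GL$, \citet{CKW25} report that only non-elementary constructions of uniform interpolants are known.

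The shape of our interpolants goes back to \citet{Pit92}. Their correctness is proved by expanding a Kripke model, in the tradition of \citet{GZ95} and \citet{Vis96}, and the way we avoid a circular definition is related to a device of \citet{Bil06} for $\GL$. The gain in size comes from indexing the whole construction by sets of subformulas of the input.

\section{Logics and calculi}\label{seclogics}

Formulas are built from atoms and $\bot$ by $\wedge,\vee,\to,\Box$. We put $\neg\phi=\phi\to\bot$ and $\top=\neg\bot$. The empty conjunction is $\top$ and the empty disjunction is $\bot$. The \emph{length} $|\phi|$ counts all occurrences of atoms, $\bot$, connectives and boxes in $\phi$, so it is at least the dag-size. A sequent is an expression $\Ga\seq\De$, where $\Ga$ and $\De$ are finite multisets and $\De$ has at most one element. Its length is the sum of the lengths of its formulas. We write $\boxdot\Ga$ for $\Ga,\Box\Ga$. Derivations are trees. Their \emph{size} is the number of nodes and their \emph{height} is the number of nodes on a longest branch. Throughout, X is either SL or GL.

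\subsection{Sequent calculi}

The calculus $\GX$ consists of the axioms $\Ga,p\seq p$ (for atoms $p$) and $\Ga,\bot\seq\De$, the rules
\[
\begin{array}{cc}
\dfrac{\Ga\seq\alpha\quad\Ga\seq\beta}{\Ga\seq\alpha\wedge\beta}\,R\wedge &
\dfrac{\Ga,\alpha,\beta\seq\De}{\Ga,\alpha\wedge\beta\seq\De}\,L\wedge\\[3ex]
\dfrac{\Ga\seq\alpha_i}{\Ga\seq\alpha_0\vee\alpha_1}\,R\vee &
\dfrac{\Ga,\alpha\seq\De\quad\Ga,\beta\seq\De}{\Ga,\alpha\vee\beta\seq\De}\,L\vee\\[3ex]
\dfrac{\Ga,\alpha\seq\beta}{\Ga\seq\alpha\to\beta}\,R{\to} &
\dfrac{\Ga,\alpha\to\beta\seq\alpha\quad\Ga,\beta\seq\De}{\Ga,\alpha\to\beta\seq\De}\,L{\to}
\end{array}
\]
and the modal rule $\mathcal R_{\rm X}$, in which $\Pi$ contains no boxed formula:
\[
\dfrac{\Pi,\boxdot\Ga,\Box\alpha\seq\alpha}{\Box\Sigma,\Pi,\Box\Ga\seq\Box\alpha}\,\mathcal R_{\rm SL}
\qquad\qquad
\dfrac{\boxdot\Ga,\Box\alpha\seq\alpha}{\Sigma,\Box\Ga\seq\Box\alpha}\,\mathcal R_{\rm GL}.
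\]
The rule \emph{Cut}, which is not part of $\GX$, infers $\Ga_1,\Ga_2\seq\De$ from $\Ga_1\seq\phi$ and $\phi,\Ga_2\seq\De$.

The following notation, for multisets as well as sets, lets us treat the two logics together:
\[
\Ga^\circ=\begin{cases}\Ga&\text{if X is SL,}\\ \text{the boxed formulas in }\Ga&\text{if X is GL,}\end{cases}
\qquad
\Ga^\sharp=\Ga^\circ\cup\{\psi\mid\Box\psi\in\Ga\}.
\]
Both operations are monotone, $\Ga^{\circ\circ}=\Ga^\circ$ and $(\Ga^\circ)^\sharp=\Ga^\sharp$. The inference from $\Ga^\sharp,\Box\alpha\seq\alpha$ to $\Ga\seq\Box\alpha$ is an instance of $\mathcal R_{\rm X}$. We call it $R\Box$.

\subsection{Kripke semantics}

An \emph{$\iGL$-model} is a structure $(W,\le,R,V)$ in which $W$ is finite and nonempty, $\le$ is a partial order, $R$ is transitive and irreflexive, $w\le vRx\le y$ implies $wRy$, and each $V(p)\subseteq W$ is upward closed for $\le$. It is an \emph{$\iSL$-model} if moreover $R\subseteq{\le}$. The connectives are interpreted intuitionistically along $\le$, and $w\Vdash\Box\alpha$ means that all $R$-successors of $w$ force $\alpha$.

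All formulas persist along $\le$, and boxed formulas also persist along $R$. In an $\iX$-model we have
\begin{gather}
\text{if $w\Vdash\Ga$ and $wRx$, then $x\Vdash\Ga^\sharp$;}\label{eqsharp}\\
\text{if $w\nVdash\Box\alpha$, then there is $x$ with $wRx$, $x\Vdash\Box\alpha$ and $x\nVdash\alpha$.}\label{eqlob}
\end{gather}
For \eqref{eqlob}, take an $R$-maximal successor that does not force $\alpha$.

A \emph{countermodel} for $\Ga\seq\De$ is an $\iX$-model with a distinguished world that forces $\Ga$ and no formula of $\De$. A sequent without a countermodel is \emph{valid}. We use two routine soundness facts \citep{GI20,GI21}: if $\Ga\seq\De$ is derivable in $\GX+\mathit{Cut}$ then $\iX$ proves $\bigwedge\Ga\to\bigvee\De$, and the theorems of $\iX$ hold in all $\iX$-models.

\subsection{Structural rules}

\begin{lemma}[Weakening]\label{lemweak}
If $\Ga\seq\De$ has a derivation in $\GX$, then $\Ga,\phi\seq\De$ has one of the same size and height.
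\end{lemma}
\begin{proof}
Add $\phi$ to the antecedents from the root upwards. At $\mathcal R_{\rm GL}$, put it in $\Sigma$ and stop. At $\mathcal R_{\rm SL}$, put it in $\Box\Sigma$ and stop if it is boxed; otherwise put it in $\Pi$ and continue.
\end{proof}

The \emph{closure} $\cl(\Ga)$ is the least set that contains the formulas of $\Ga$ and satisfies:
\begin{itemize}
\item if $\alpha,\beta\in\cl(\Ga)$, then $\alpha\wedge\beta\in\cl(\Ga)$;
\item if $\alpha\in\cl(\Ga)$, then $\alpha\vee\beta$, $\beta\vee\alpha$ and $\beta\to\alpha$ are in $\cl(\Ga)$ for all $\beta$;
\item if X is SL and $\alpha\in\cl(\Ga)$, then $\Box\alpha\in\cl(\Ga)$.
\end{itemize}
This is the evaluation relation mentioned in the introduction. Note that $\Ga\subseteq\cl(\Ga')$ implies $\cl(\Ga)\subseteq\cl(\Ga')$.

\begin{lemma}\label{lemcl}
If $\phi\in\cl(\Ga)$, then $\Ga\seq\phi$ has a derivation in $\GX$ of size at most $3|\phi|$.
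\end{lemma}
\begin{proof}
We use induction on $\phi$, for all $\Ga$. Suppose $\phi\in\Ga$. If $\phi$ is an atom or $\bot$, the sequent is an axiom. Otherwise apply backwards $L\wedge$ and $R\wedge$; or $L\vee$ and twice $R\vee$; or $R{\to}$ and $L{\to}$; or $R\Box$. These at most three inferences leave one sequent for each immediate subformula of $\phi$, with that subformula on both sides. If $\phi\notin\Ga$, one right rule reduces the claim to the induction hypothesis. For $R\Box$ this uses that X is SL, so that $\Ga\subseteq\Ga^\sharp$.
\end{proof}

\section{Termination}\label{secterm}

In the calculi of this section, right rules are applied in one block until something new enters the antecedent. Given $\Ga$, we define inductively when a set $\calS$ of sequents \emph{supports} a formula \emph{over} $\Ga$:
\begin{enumerate}
\item[(S1)] if $\phi\in\cl(\Ga)$, then $\varnothing$ supports $\phi$;
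\item[(S2)] the union of a support of $\alpha$ and a support of $\beta$ supports $\alpha\wedge\beta$;
\item[(S3)] a support of $\alpha$ or of $\beta$ supports $\alpha\vee\beta$;
\item[(S4)] if $\alpha\in\cl(\Ga)$, then a support of $\beta$ supports $\alpha\to\beta$;
\item[(S5)] if $\alpha\notin\cl(\Ga)$, then $\{(\Ga,\alpha\seq\beta)\}$ supports $\alpha\to\beta$;
\item[(S6)] if $\Box\alpha\notin\cl(\Ga)$, then $\{(\Ga^\sharp,\Box\alpha\seq\alpha)\}$ supports $\Box\alpha$.
\end{enumerate}
The calculus $\FX$ has the axiom $\Ga,\bot\seq\De$ and four rules:
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{cl}
\dfrac{\calS}{\Ga\seq\phi}\,R^* & \text{if $\calS$ supports $\phi$ over $\Ga$;}\\
\dfrac{\Ga,\alpha,\beta\seq\De}{\Ga,\alpha\wedge\beta\seq\De}\,L\wedge^* & \text{if $\alpha$ or $\beta$ is not in $\cl(\Ga,\alpha\wedge\beta)$;}\\
\dfrac{\Ga,\alpha\seq\De\quad\Ga,\beta\seq\De}{\Ga,\alpha\vee\beta\seq\De}\,L\vee^* & \text{if neither $\alpha$ nor $\beta$ is in $\cl(\Ga,\alpha\vee\beta)$;}\\
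\dfrac{\calS\qquad\Ga,\beta\seq\De}{\Ga,\alpha\to\beta\seq\De}\,L{\to}^* & \text{if $\beta\notin\cl(\Ga,\alpha\to\beta)$ and $\calS$ supports $\alpha$ over $\Ga,\alpha\to\beta$.}
\end{array}
\]
Here $\calS$ may be empty. All formulas in a premise are subformulas of formulas in the conclusion. Put
\[
 d_{\rm SL}(n)=n+1,\qquad d_{\rm GL}(n)=(n+1)^2 .
\]

\begin{theorem}[Termination]\label{thmterm}
In every backward proof search in $\FX$ from a sequent of length $n$, each branch has at most $d_{\rm X}(n)$ sequents.
\end{theorem}
\begin{proof}
Let $\Sub$ be the set of subformulas of the given sequent. For a sequent $\Ga\seq\De$ with formulas in $\Sub$, let $c$ be the cardinality of $\cl(\Ga)\cap\Sub$, and let $b$ be the number of distinct boxed formulas in $\Ga$. Its \emph{rank} is $c$ if X is SL and $(n+1)b+c$ if X is GL. Since $b,c\le n$, ranks are below $d_{\rm X}(n)$. We show that each premise has higher rank than the conclusion.

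Let $\Ga$ be the antecedent of the conclusion and $\Ga'$ that of a premise. If the premise does not come from (S6), then $\Ga\subseteq\cl(\Ga')$, no boxed formula is lost, and by the side conditions $\Ga'$ contains a formula outside $\cl(\Ga)$. So $c$ increases and $b$ does not decrease. If it comes from (S6), then $\Ga'$ contains $\Ga^\circ$ and a formula $\Box\alpha\notin\cl(\Ga)$. Hence $b$ increases, and if X is SL then so does $c$.
\end{proof}

\begin{theorem}[Completeness]\label{thmcompl}
Every valid sequent is derivable in $\FX$.
\end{theorem}
\begin{proof}
Fix a sequent, and let $\Sub$ and ranks be as above. We show by downward induction on rank that every underivable $\Ga\seq\De$ with formulas in $\Sub$ has a countermodel. Clearly $\bot\notin\Ga$.

If $L\wedge^*$ or $L\vee^*$ applies, one of its premises is underivable, and a countermodel for that premise is one for $\Ga\seq\De$. Similarly, let $\Ga$ be $\Ga',\alpha\to\beta$ with $\beta\notin\cl(\Ga)$. The sequent $\Ga',\beta\seq\De$ has higher rank, and if it is underivable its countermodel serves. Assume that none of these cases occurs. Call a formula \emph{good} if it has a support over $\Ga$ that consists of derivable sequents. Then:
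\begin{enumerate}
\item[(i)] if $\alpha\wedge\beta\in\Ga$, both $\alpha$ and $\beta$ are in $\cl(\Ga)$, and if $\alpha\vee\beta\in\Ga$, one of them is;
\item[(ii)] if $\alpha\to\beta\in\Ga$, then $\beta\in\cl(\Ga)$ or $\alpha$ is not good;
\item[(iii)] $\De$ contains no good formula.
\end{enumerate}

For every underivable sequent that (S5) or (S6) associates with a formula in $\Sub$, the induction hypothesis gives a countermodel. We say that its distinguished world is of the \emph{first} or \emph{second kind}, respectively. Take the disjoint union of these models and add a world $w$ at which exactly the atoms in $\Ga$ are true. For old worlds $v$, put
\begin{itemize}
\item $w\le v$ if $u\le v$ for some $u$ of the first kind or, when X is SL, of either kind;
\item $wRv$ if $uRv$ for some $u$ of either kind, or $u\le v$ for some $u$ of the second kind.
\end{itemize}
The frame conditions are inherited from the old models, and forcing at old worlds is unchanged. Worlds of the first kind force $\Ga$, and those of the second kind force $\Ga^\sharp$. It follows that every $v>w$ forces $\Ga$, so the valuation is upward closed and we have an $\iX$-model. It also follows that $w$ forces every boxed formula in $\Ga$.

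We prove by induction on $\phi\in\Sub$ that $w\Vdash\phi$ if $\phi\in\cl(\Ga)$, and that $w\nVdash\phi$ if $\phi$ is not good. By (iii), this finishes the proof.

If $\phi\in\cl(\Ga)$ but $\phi\notin\Ga$, use the closure clause that produces $\phi$, the induction hypothesis and persistence. Let $\phi\in\Ga$. Atoms and boxed formulas have been dealt with, and conjunctions and disjunctions follow from (i). An implication $\alpha\to\beta\in\Ga$ holds at all $v>w$, and by (ii) we have $w\Vdash\beta$ or $w\nVdash\alpha$. So it holds at $w$.

Now let $\phi$ be not good, so that $\phi\notin\cl(\Ga)$. Atoms and $\bot$ are clear, and conjunctions and disjunctions follow from (S2) and (S3). Let $\phi=\alpha\to\beta$. If $\alpha\in\cl(\Ga)$, then $\beta$ is not good by (S4), so $w\Vdash\alpha$ and $w\nVdash\beta$. Otherwise $\Ga,\alpha\seq\beta$ is underivable by (S5), so some $u\ge w$ forces $\alpha$ and not $\beta$. Finally, if $\phi=\Box\alpha$, then (S6) gives a world $u$ of the second kind with $wRu$ and $u\nVdash\alpha$.
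\end{proof}

\section{Cut-elimination}\label{seccut}

\subsection{Upper bounds}

\begin{lemma}\label{lemunfold}
Suppose that $\calS$ supports $\phi$ over $\Ga$ and that every sequent in $\calS$ has a derivation in $\GX$ of size at most $s$ and height at most $h$, where $s\ge3$ and $h\ge0$. Then $\Ga\seq\phi$ has a derivation in $\GX$ of size at most $|\phi|s$ and height at most $h+3|\phi|$.
\end{lemma}
\begin{proof}
Use induction on the definition of support. Case (S1) is Lemma~\ref{lemcl}. Each other case adds one inference: $R\wedge$ for (S2), $R\vee$ for (S3), $R{\to}$ for (S4) and (S5), and $R\Box$ for (S6). In (S4) we first weaken by $\alpha$, using Lemma~\ref{lemweak}.
\end{proof}

\begin{theorem}[Cut-elimination]\label{thmcut}
Let $S$ be a sequent of length $n$ that is valid, for instance because it is derivable in $\GX+\mathit{Cut}$. Let $d=d_{\rm X}(n)$. Then $S$ has a derivation in $\GX$ of size at most $3(n+1)^{d}$ and height at most $(3n+1)d$.
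\end{theorem}
\begin{proof}
By Theorems~\ref{thmterm} and~\ref{thmcompl}, $S$ has a derivation in $\FX$ of height at most $d$, and all its formulas have length at most $n$. We show that a subderivation of height at most $e$ can be replaced by a derivation in $\GX$ of size at most $3(n+1)^e$ and height at most $(3n+1)e$.

Put $s=3(n+1)^{e-1}$ and $h=(3n+1)(e-1)$. By induction these bound the derivations of the premises of the last inference, if there are any. The axiom is an axiom of $\GX$. For $R^*$, Lemma~\ref{lemunfold} gives size at most $ns$ and height at most $h+3n$. For $L{\to}^*$, the lemma gives a derivation of $\Ga,\alpha\to\beta\seq\alpha$, and we apply $L{\to}$. The result has size at most $|\alpha|s+s+1\le(n+1)s$ and height at most $h+3n+1$. The rules $L\wedge^*$ and $L\vee^*$ are instances of $L\wedge$ and $L\vee$, and give size at most $2s+1\le(n+1)s$ and height at most $h+1$.
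\end{proof}

Together with soundness this gives the known completeness theorem, in the form that we need in Section~\ref{secint}.

\begin{corollary}\label{corcompl}
A formula is provable in $\iX$ if and only if it holds in all $\iX$-models.
\end{corollary}

\begin{remark}
The derivation in Theorem~\ref{thmcut} can be computed from $S$ in time $2^{O(d\log n)}$. In the search, at most $3n$ different sequents can occur as premises of a given sequent: $n$ from (S5) and (S6), and $2n$ from the left rules. Once it is known which of them are derivable, the good formulas and their supports are found by recursion on formulas. The search has depth at most $d$, and its antecedents have $2^{O(d)}$ elements.
\end{remark}

\subsection{Lower bounds}

The hard sequents are variants of the familiar formula $\neg\neg\bigwedge_i(p_i\vee\neg p_i)$. Let $m\ge1$. Put $r=0$ if X is SL and $r=m$ if X is GL. Let $H$ be the conjunction, bracketed to the right, of
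\[
 p_1\vee\neg p_1,\ \dots,\ p_m\vee\neg p_m,\ \Box q_1,\ \dots,\ \Box q_r .
\]
Let $S_m$ be $(\neg H\seq\bot)$ if X is SL and $(\neg H,\Box\neg H\seq\bot)$ if X is GL. Its length is $\Theta(m)$.

\begin{theorem}[Optimality]\label{thmlower}
The sequent $S_m$ has a derivation of size $O(m^2)$ in $\GX+\mathit{Cut}$. Every derivation of $S_m$ in $\GX$ has size at least $(m!)^{r+1}$ and height at least $(r+1)\binom m2$.
\end{theorem}
\begin{proof}
For any $\psi$, the sequent $\neg((p\vee\neg p)\wedge\psi)\seq\neg\psi$ has a derivation of size $O(|\psi|)$. Indeed, apply backwards $R{\to}$, $L{\to}$ and $R\wedge$, prove $p\vee\neg p$ by $R\vee$, $R{\to}$ and a second $L{\to}$, and close the branches by Lemma~\ref{lemcl}. We chain these sequents by cuts. If X is SL, we reach $\neg H\seq\neg(p_m\vee\neg p_m)$, and $S_m$ follows. If X is GL, we reach $\neg H\seq\neg\bigwedge_t\Box q_t$. Since $\Box\bot\seq\bigwedge_t\Box q_t$ has a derivation of size $O(m)$, we get $\neg H,\Box\bot\seq\bot$. Weakening and $\mathcal R_{\rm GL}$ give $\Box\neg H\seq\Box\bot$, and one more cut gives $S_m$.

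Now consider a cut-free derivation of $S_m$. Its succedents are subformulas of $H$, and its antecedents contain only $\neg H$, $\Box\neg H$, $\bot$, and formulas $p_i$, $q_t$, $\Box q_t$. So the only left rule used is $L{\to}$, on $\neg H$. For $I\subseteq\{1,\dots,m\}$, call $\Ga$ \emph{$(I,l)$-poor} if it contains neither $\bot$ nor any $p_i$ with $i\in I$, and there are at least $l$ indices $t\le r$ with $q_t,\Box q_t\notin\Ga$. We claim that a subderivation that ends in $L{\to}$ and whose endsequent has an $(I,l)$-poor antecedent $\Ga$ has
\[
 \text{size}\ \ge\ |I|!\,(m!)^l,\qquad \text{height}\ \ge\ \sum_{i\in I}(i-1)+l\binom m2 .
\]
The whole derivation must end in $L{\to}$, and its antecedent is $(\{1,\dots,m\},r)$-poor. So the claim implies the theorem.

We prove the claim by induction on height, for all $I$ and $l$. The left premise of the last inference is $\Ga\seq H$. Follow the derivation upwards from there through all inferences $R\wedge$ and $R\vee$, which leave $\Ga$ unchanged. If we meet the conclusion of an $L{\to}$, the induction hypothesis applies to it and we are done. Assume that we do not. Then $H$ is taken apart completely, and its conjuncts have disjoint subderivations. That of $p_i\vee\neg p_i$ ends at least $i-1$ inferences above $\Ga\seq H$.

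Suppose $I\ne\varnothing$, and let $i\in I$. The sequent $\Ga\seq p_i\vee\neg p_i$ is obtained by $R\vee$. The premise is not $\Ga\seq p_i$, which is no axiom and could only be obtained by $L{\to}$. So it is $\Ga\seq\neg p_i$, obtained by $R{\to}$ from $\Ga,p_i\seq\bot$. The derivation of this last sequent must end in $L{\to}$, and its antecedent is $(I\setminus\{i\},l)$-poor. Summing the induction hypothesis over $i\in I$ gives the bound on size, and any single $i\in I$ gives the bound on height.

Suppose $I=\varnothing$. If $l=0$, there is nothing to prove. Otherwise X is GL, and we choose $t$ with $q_t,\Box q_t\notin\Ga$. The sequent $\Ga\seq\Box q_t$ is obtained by $\mathcal R_{\rm GL}$ from some $\boxdot\Ga',\Box q_t\seq q_t$ with $\Box\Ga'\subseteq\Ga$. This antecedent is $(\{1,\dots,m\},l-1)$-poor and does not contain $q_t$. So the derivation of the premise ends in $L{\to}$, and the induction hypothesis gives both bounds.
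\end{proof}

Theorems~\ref{thmcut} and~\ref{thmlower} establish the first two rows of the table in the introduction. They also show that Theorem~\ref{thmterm} is optimal up to a constant factor, since a derivation of height $e$ in $\FX$ yields one of size at most $3(n+1)^e$ in $\GX$.

\section{Interpolation}\label{secint}

Let $\At^+(\phi)$ and $\At^-(\phi)$ be the sets of atoms that occur positively and negatively in $\phi$, where polarity changes exactly in the antecedent of an implication. For sets of atoms $P$ and $N$, a \emph{$(P,N)$-formula} is a formula $\psi$ with $\At^+(\psi)\subseteq P$ and $\At^-(\psi)\subseteq N$.

A logic has \emph{uniform Lyndon interpolation} if for all $\phi$, $P_0$ and $N_0$ there are $(P_0\cap\At^+(\phi),\,N_0\cap\At^-(\phi))$-formulas $\phi^\exists$ and $\phi^\forall$ such that $\vdash\phi\to\phi^\exists$ and $\vdash\phi^\forall\to\phi$, and for all $(P_0,N_0)$-formulas $\psi$,
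\[
 \vdash\phi\to\psi\ \text{ implies }\ \vdash\phi^\exists\to\psi,
 \qquad
 \vdash\psi\to\phi\ \text{ implies }\ \vdash\psi\to\phi^\forall .
\]
The case $P_0=N_0$ gives uniform interpolation. The case $P_0=\At^+(\psi)$, $N_0=\At^-(\psi)$ gives Lyndon interpolation, and hence Craig interpolation.

\subsection{The construction}

Fix a formula $\phi$ of dag-size $n$, let $\Sub$ be its set of subformulas, and fix two sets $P,N$ of atoms of $\phi$. A \emph{type} is a set $Y\subseteq\Sub$ with $\bot\notin Y$ such that, for formulas in $\Sub$:
\begin{itemize}
\item $\alpha\wedge\beta\in Y$ if and only if $\alpha\in Y$ and $\beta\in Y$;
\item $\alpha\vee\beta\in Y$ if and only if $\alpha\in Y$ or $\beta\in Y$;
\item if $\alpha\in Y$, then $\alpha\to\beta\in Y$ if and only if $\beta\in Y$.
\end{itemize}
The formulas of $\Sub$ forced at a world form a type, the \emph{type of} that world. The \emph{level} of $Y$ is $Y^\circ$. A formula of $\Sub\setminus Y$ is \emph{open} in $Y$ if it is an atom in $N$, an implication $\alpha\to\beta$ with $\alpha\notin Y$, or a boxed formula.

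We define formulas $F_Y$ and $G_Y$ for each type $Y$, and $K_B$ for each level $B$. Let $Z$ range over types. For a level $B$ and $B\subseteq U\subseteq\Sub$ we use the abbreviations
\begin{gather*}
 F^*_Z=F_Z\wedge K_{Z^\circ},\qquad
 F^B_Z=\begin{cases}F_Z&\text{if }Z^\circ=B,\\ F^*_Z&\text{if }Z^\circ\supsetneq B,\end{cases}\\
 E^B(U)=\bigvee_{Z\supseteq U}F^B_Z,\qquad
 A^B(U,\chi)=\bigwedge_{Z\supseteq U,\ \chi\notin Z}(F^B_Z\to G_Z).
\end{gather*}
Let $Y$ be a type of level $B$. Each formula that is open in $Y$ has a \emph{test}:
\[
 t_Y(p)=p,\quad t_Y(\alpha\to\beta)=A^B(Y\cup\{\alpha\},\beta),\quad
 t_Y(\Box\alpha)=\Box A^B(Y^\sharp\cup\{\Box\alpha\},\alpha).
\]
With $\chi$ ranging over the formulas open in $Y$, put
\begin{gather*}
 F_Y=\bigwedge(Y\cap P)\wedge\bigwedge_\chi\bigl(t_Y(\chi)\to E^B(Y\cup\{\chi\})\bigr),\\
 G_Y=\bigvee_\chi t_Y(\chi),\qquad K_B=\Box E^B(B^\sharp).
\end{gather*}
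The idea is that a world can be given type $Y$ if it forces $F^*_Y$ and passes none of the tests. If it passes a test, $F_Y$ provides a larger type to try.

These definitions are not circular. Treat the levels in order of decreasing cardinality. Within a level $B$, first define $F_Y$ and $G_Y$ for the types of level $B$, in order of decreasing cardinality, and then define $K_B$. The formulas $F_Y$ and $G_Y$ refer only to types that properly contain $Y$ or whose level properly contains $B$. No $F^B_Z$ refers to $K_B$. Leaving out $K_B$ in this way does no harm, because $K_B$ persists along both $\le$ and $R$, and
\begin{equation}\label{eqK}
 K_B\wedge F^B_Z\ \text{ implies }\ F^*_Z .
\end{equation}

Induction along the definition shows that $F_Y$ and $K_B$ are $(P,N)$-formulas, and that the tests and $G_Y$ are $(N,P)$-formulas. There are at most $2^n$ types. So $O(n2^n)$ formulas $E^B(U)$ and $A^B(U,\chi)$ are used, and each contributes $O(2^n)$ new subformulas. The whole construction therefore has $O(n4^n)$ distinct subformulas and can be written down as a dag in time $2^{O(n)}$.

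\subsection{Uniform Lyndon interpolation}

\begin{lemma}\label{lemtype}
In an $\iX$-model, a world of type $Y$ forces $F^*_Y$ and does not force $G_Y$.
\end{lemma}
\begin{proof}
We show, in the order of the definition, that worlds of type $Y$ force $F_Y$ and not $G_Y$, and that worlds whose type has level $B$ force $K_B$. At each stage the induction hypothesis, applied to the type of a world $u$, gives the following for the formulas $E^B(U)$ and $A^B(U,\chi)$ used at that stage:
\begin{enumerate}
\item[(i)] if $u\Vdash U$, then $u\Vdash E^B(U)$;
\item[(ii)] if $u\Vdash U$ and $u\nVdash\chi$, then $u\nVdash A^B(U,\chi)$.
\end{enumerate}

Let $Y$ have level $B$ and let $\chi$ be open in $Y$. We claim that a world $v$ that forces $Y$ and $t_Y(\chi)$ forces $\chi$. This is trivial for atoms. If $v\nVdash\alpha\to\beta$, some $u\ge v$ forces $Y\cup\{\alpha\}$ and not $\beta$, so $v\nVdash t_Y(\alpha\to\beta)$ by (ii) and persistence. If $v\nVdash\Box\alpha$, then by \eqref{eqsharp} and \eqref{eqlob} some $R$-successor of $v$ forces $Y^\sharp\cup\{\Box\alpha\}$ and not $\alpha$, so $v\nVdash t_Y(\Box\alpha)$ by (ii).

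Let $w$ have type $Y$. It forces no open formula, so $w\nVdash G_Y$ by the claim. If $v\ge w$ forces $t_Y(\chi)$, then it forces $Y\cup\{\chi\}$, and hence $E^B(Y\cup\{\chi\})$ by (i). Thus $w\Vdash F_Y$. Finally, if $w\Vdash B$, then every $R$-successor of $w$ forces $B^\sharp$, so $w\Vdash K_B$ by (i).
\end{proof}

For the converse, let $(W,\le,R,V)$ be an $\iX$-model. Its \emph{expansion} is the frame
\begin{align*}
 W'&=\{(w,Y)\mid w\Vdash F^*_Y\text{ and }w\nVdash G_Y\},\\
 (w,Y)\le'(v,Z)&\iff w\le v\text{ and }Y\subseteq Z,\\
 (w,Y)\,R'\,(v,Z)&\iff wRv\text{ and }Y^\sharp\subseteq Z,
\end{align*}
with two valuations: $V_1(p)$ consists of the $(w,Y)\in W'$ with $w\in V(p)$, and $V_2(p)$ of those with $p\in Y$. By Lemma~\ref{lemtype}, $W'$ is nonempty.

\begin{lemma}[Expansion]\label{lemexp}
With either valuation, the expansion is an $\iX$-model. Moreover:
\begin{enumerate}
\item[(a)] if $w\Vdash F^*_Y$, then $(w,Z)\in W'$ for some $Z\supseteq Y$;
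\item[(b)] under $V_1$, the world $(w,Y)$ forces the same formulas as $w$;
\item[(c)] under $V_2$, the world $(w,Y)$ forces $\chi\in\Sub$ if and only if $\chi\in Y$;
\item[(d)] $V_2(p)\subseteq V_1(p)$ for $p\in P$, and $V_1(p)\subseteq V_2(p)$ for $p\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y^\sharp\subseteq Z$, then $Y^\circ\subseteq Z^\circ$ and hence $Y^\sharp\subseteq Z^\sharp$. So $R'$ is transitive. If X is SL, then $Y\subseteq Y^\sharp$, so $R'\subseteq{\le'}$. The other conditions on models are immediate.

(a) Choose $Z\supseteq Y$ maximal such that $w\Vdash F^*_Z$, and let $B=Z^\circ$. If $w\Vdash G_Z$, then $w\Vdash t_Z(\chi)$ for some open $\chi$, and so $w\Vdash E^B(Z\cup\{\chi\})$. By \eqref{eqK}, $w\Vdash F^*_{Z'}$ for some $Z'\supsetneq Z$, which is impossible. Thus $(w,Z)\in W'$.

(b) The projection $(w,Y)\mapsto w$ preserves both relations and the atoms. It suffices to show that it lifts successors, for then (b) follows by induction on formulas. Let $(w,Y)\in W'$ and $B=Y^\circ$. If $w\le v$, then $v\Vdash F^*_Y$, and (a) gives $Z$ with $(w,Y)\le'(v,Z)$. If $wRv$, then $v$ forces both $K_B$ and $E^B(B^\sharp)$, because $w\Vdash K_B$. Since $B^\sharp=Y^\sharp$, \eqref{eqK} and (a) give $Z$ with $(w,Y)R'(v,Z)$.

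(c) We use induction on $\chi$, for all $(w,Y)\in W'$, and write $B=Y^\circ$. Atoms, $\bot$, conjunctions and disjunctions are clear. If $\alpha\to\beta\in Y$, then every type $Z\supseteq Y$ that contains $\alpha$ contains $\beta$, so $(w,Y)\Vdash\alpha\to\beta$. If $\Box\alpha\in Y$, then $\alpha\in Y^\sharp$, so $(w,Y)\Vdash\Box\alpha$.

Suppose $\alpha\to\beta\notin Y$. If $\alpha\in Y$, then $\beta\notin Y$, and $(w,Y)$ itself refutes the implication. Otherwise $\alpha\to\beta$ is open, so $w\nVdash A^B(Y\cup\{\alpha\},\beta)$. Hence there are $v\ge w$ and $Z\supseteq Y\cup\{\alpha\}$ with $\beta\notin Z$, $v\Vdash F^B_Z$ and $v\nVdash G_Z$. As $v\Vdash K_B$, we have $(v,Z)\in W'$ by \eqref{eqK}. This world lies above $(w,Y)$ and forces $\alpha$ but not $\beta$.

Suppose $\Box\alpha\notin Y$. Then $\Box\alpha$ is open, so $w\nVdash t_Y(\Box\alpha)$. Hence there are worlds $wRu\le v$ and a type $Z\supseteq Y^\sharp\cup\{\Box\alpha\}$ with $\alpha\notin Z$, $v\Vdash F^B_Z$ and $v\nVdash G_Z$. Now $wRv$ and $v\Vdash K_B$. So $(v,Z)$ is an $R'$-successor of $(w,Y)$ in $W'$, and it does not force $\alpha$.

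(d) Let $(w,Y)\in W'$. If $p\in Y\cap P$, then $p$ is a conjunct of $F_Y$, so $w\Vdash p$. If $p\in N\setminus Y$, then $p$ is a disjunct of $G_Y$, so $w\nVdash p$.
\end{proof}

\begin{lemma}\label{lemmix}
Suppose that $\iX$ proves $\gamma\to\delta$. Let $V$ and $V'$ be valuations on the frame of an $\iX$-model, with $V(p)\subseteq V'(p)$ for $p\in\At^+(\gamma)\cap\At^+(\delta)$ and $V'(p)\subseteq V(p)$ for $p\in\At^-(\gamma)\cap\At^-(\delta)$. Then a world that forces $\gamma$ under $V$ forces $\delta$ under $V'$.
\end{lemma}
\begin{proof}
Let $x\in V''(p)$ if $p\in\At^+(\gamma)$ and $x\in V(p)$, or $p\in\At^-(\delta)$ and $x\in V'(p)$. Then $V''$ contains $V$ on $\At^+(\gamma)$ and is contained in $V$ on $\At^-(\gamma)$. By induction on formulas, passing from $V$ to $V''$ therefore preserves $\gamma$. Likewise $V'$ contains $V''$ on $\At^+(\delta)$ and is contained in $V''$ on $\At^-(\delta)$, so passing from $V''$ to $V'$ preserves $\delta$. Under $V''$, $\gamma$ implies $\delta$.
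\end{proof}

\begin{theorem}[Uniform Lyndon interpolation]\label{thmulip}
The logics $\iSL$ and $\iGL$ have uniform Lyndon interpolation. If $\phi$ has dag-size $n$, then $\phi^\exists$ and $\phi^\forall$ can be chosen of dag-size $O(n4^n)$ and computed in time $2^{O(n)}$.
\end{theorem}
\begin{proof}
By Corollary~\ref{corcompl} we may argue in $\iX$-models. Let $\psi$ be a $(P_0,N_0)$-formula.

For $\phi^\exists$, carry out the construction with $P=P_0\cap\At^+(\phi)$ and $N=N_0\cap\At^-(\phi)$, and put
\[
 \phi^\exists=\bigvee_{Z\ni\phi}F^*_Z .
\]
This is a $(P,N)$-formula, and $\vdash\phi\to\phi^\exists$ by Lemma~\ref{lemtype}. Suppose $\vdash\phi\to\psi$ and $w\Vdash\phi^\exists$. By Lemma~\ref{lemexp}(a), the expansion has a world $(w,Z)$ with $\phi\in Z$. By (c), it forces $\phi$ under $V_2$. By (d) and Lemma~\ref{lemmix}, it forces $\psi$ under $V_1$. By (b), $w\Vdash\psi$.

For $\phi^\forall$, carry out the construction with $P=N_0\cap\At^-(\phi)$ and $N=P_0\cap\At^+(\phi)$, and put
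\[
 \phi^\forall=\bigwedge_{Z\not\ni\phi}(F^*_Z\to G_Z).
\]
This is an $(N,P)$-formula, as required, and $\vdash\phi^\forall\to\phi$ by Lemma~\ref{lemtype}. Suppose $\vdash\psi\to\phi$ and $w\Vdash\psi$. If $w\nVdash\phi^\forall$, then the expansion has a world $(v,Z)$ with $v\ge w$ and $\phi\notin Z$. By (b), it forces $\psi$ under $V_1$. By (d) and Lemma~\ref{lemmix}, it forces $\phi$ under $V_2$. This contradicts (c).

The bounds on size and time were noted after the construction.
\end{proof}

\begin{corollary}\label{corgl}
In $\IPC$ and in classical $\GL$, a formula of dag-size $n$ has uniform Lyndon interpolants of dag-size $2^{O(n)}$, computable in time $2^{O(n)}$.
\end{corollary}
\begin{proof}
For $\IPC$, take the interpolants in $\iSL$ and replace their outermost boxed subformulas by $\top$. This does not affect forcing in models with empty $R$, and these are all the finite models of $\IPC$.

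For $\GL$, let $\gamma^k$ be the result of putting $\neg\neg$ in front of every subformula of $\gamma$. In an $\iGL$-model, the $\le$-maximal worlds with the restriction of $R$ form a model of $\GL$. By induction, $w\Vdash\gamma^k$ if and only if $\gamma$ is classically true at all maximal worlds above $w$; the case of $\Box$ uses that $wRx\le y$ implies $wRy$. So if $\GL$ proves $\gamma\to\delta$, then $\iGL$ proves $\gamma^k\to\delta^k$. Moreover, $\GL$ contains $\iGL$ and proves $\gamma\leftrightarrow\gamma^k$. The translation preserves polarities and increases dag-size by a constant factor. Hence the interpolants of $\phi^k$ in $\iGL$ are interpolants of $\phi$ in $\GL$.
\end{proof}

\begin{remark}\label{remtree}
The interpolants remain of elementary size when written out in full. A chain of references in the construction has length $O(n^2)$, and each step multiplies the length by $O(n2^n)$. So they have length $2^{O(n^3)}$. For $\iSL$ there is a better bound. Let $\ell_k$ be the maximal length of $F^*_Y$ and $G_Y$ for $|Y|\ge n-k$. Here $Y^\circ=Y$, and at most $n^j$ types extend $Y$ by $j$ formulas. Thus $\ell_k\le cn(1+\sum_{j=1}^k n^j\ell_{k-j})$ for a constant $c\ge1$. This gives $\ell_k\le(4cn^2)^{k+1}$, so the interpolants have length $2^{O(n\log n)}$.
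\end{remark}

\subsection{Lower bounds}

\citet{CKW25} prove exponential lower bounds on interpolants in many classical modal logics. We use the same underlying idea, that a short formula can demand exponentially many worlds, with box-free formulas of linear length. With $i$ ranging over $1,\dots,m$, let
\begin{align*}
 \gamma_m&=\bigwedge_i(x_i\vee\neg x_i)\wedge\neg\bigwedge_i(x_i\leftrightarrow p_i),\\
 \eta_m&=\bigwedge_i\Bigl(\bigl((z_i\to y_i)\vee(\neg z_i\to y_i)\bigr)\to y_{i-1}\Bigr)\wedge\Bigl(\neg\bigwedge_i(z_i\leftrightarrow p_i)\to y_m\Bigr),
\end{align*}
and $\delta_m=\eta_m\to y_0$. The formulas $\gamma_m$ and $\delta_m$ have length $O(m)$ and share only the atoms $p_i$.

\begin{theorem}\label{thmintlower}
For $m\ge1$, $\IPC$ proves $\gamma_m\to\delta_m$. Every Craig interpolant of this implication in $\IPC$, $\iGL$ or $\iSL$ has dag-size at least $2^m$.
\end{theorem}
\begin{proof}
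Suppose that $w_0$ forces $\gamma_m$ and $\eta_m$ but not $y_0$. Then $w_0$ decides each $x_i$. The conjuncts of $\eta_m$ yield worlds $w_0\le w_1\le\dots\le w_m$ such that $w_i\nVdash y_i$ and $w_i$ decides $z_i$ in the same way as $x_i$. Since $w_m\nVdash y_m$, some world above $w_m$ forces $\bigwedge_i(z_i\leftrightarrow p_i)$. That world forces $\bigwedge_i(x_i\leftrightarrow p_i)$, which contradicts $\gamma_m$.

Let $\theta$ be an interpolant. All models below have empty $R$, so they are models of all three logics. For nonempty $D\subseteq C=\{0,1\}^m$, let $M_D$ consist of a root at which no $p_i$ is true and, above it, one leaf for each $v\in D$, at which $p_i$ is true if and only if $v_i=1$. Suppose some $v\in C$ is not in $D$. Make $x_i$ true everywhere if $v_i=1$ and nowhere otherwise. Then the root forces $\gamma_m$. So $\theta$ holds at the root of $M_D$ whenever $D\ne C$.

We show that $\theta$ fails at the root of $M_C$. Take the tree of binary sequences of length at most $m$, which we call inner worlds. Above each sequence $s$ of length $m$, add leaves $(s,v)$ for all $v\in C$. Let $p_i$ be true exactly at the leaves $(s,v)$ with $v_i=1$. Let $z_i$ be true exactly at the worlds $s$ and $(s,v)$ for which $s$ has an $i$-th entry equal to~$1$. Let $y_i$ be false exactly at the inner worlds of length at most $i$. An inner world of length less than $i$ refutes both $z_i\to y_i$ and $\neg z_i\to y_i$, and every inner world lies below some leaf $(s,s)$. So the root forces $\eta_m$ and not $y_0$, and hence does not force $\theta$. The map that sends inner worlds to the root of $M_C$ and $(s,v)$ to $v$ preserves $\le$ and the atoms $p_i$, and it lifts successors. So $\theta$ fails at the root of $M_C$.

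Suppose that $\theta$ has fewer than $2^m$ subformulas. For each implication among them that fails at some leaf of $M_C$, choose one such leaf. The chosen leaves lie in a nonempty set $D\ne C$. By induction, the roots of $M_D$ and $M_C$ agree on all subformulas of $\theta$: boxed formulas are true everywhere, and an implication fails at the root exactly if it fails at a leaf or the root forces its antecedent but not its consequent. This is a contradiction.
\end{proof}

For $P_0=N_0=\{p_1,\dots,p_m\}$, both $\gamma_m^\exists$ and $\delta_m^\forall$ are Craig interpolants of $\gamma_m\to\delta_m$. So the bound of Theorem~\ref{thmulip} is optimal for both kinds of uniform interpolant, up to a constant factor in the exponent.

\section{Conclusion}

We have determined the worst-case size and height of cut-free derivations in $\GSL$ and $\GGL$. Dropping the completeness principle multiplies the height, and the exponent of the size, by a factor of order $n$. For interpolation the completeness principle makes no such difference: both logics have uniform Lyndon interpolants of dag-size $2^{\Theta(n)}$.

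Two questions remain. First, our bounds on interpolants are tight for dag-size but not for length. For $\iSL$, Remark~\ref{remtree} and Theorem~\ref{thmintlower} place the worst-case length between $2^{\Omega(n)}$ and $2^{O(n\log n)}$, and we have not been able to close this gap. Second, \citet{VL24} also ask about uniform interpolation for systems with the Lewis arrow that lack (CP). We have not treated these systems.

\end{document}
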